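\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\hfill$\square$\medskip}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\hht{h_{\rm top}}
\newcommand\ve{\varepsilon}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}

\begin{document}
\title{Integrable Reeb flows on spheres\\ with positive barcode entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every standard contact sphere of dimension at least nine we construct
completely integrable Reeb flows whose barcode entropy is positive.
\end{abstract}

\section*{Introduction}

Let $\alpha$ be a contact form on a closed manifold $Y^{2n-1}$. Its Reeb flow
is generated by a function $K$ on the symplectization, homogeneous of degree
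one. We call the flow {\em completely integrable\/} if there are smooth
homogeneous functions $F_1=K,F_2,\dots,F_n$ which Poisson-commute and are
independent almost everywhere, and hence also on an open dense set.

If $Y$ bounds a Liouville domain, the filtered symplectic homology of the
domain has a barcode. Let $b_\ve(s)$ be the number of bars which are longer
than $\ve$ and begin below $s$. The {\em barcode entropy\/} is
$$
\hbar(\alpha)=\lim_{\ve\to0}\ \limsup_{s\to\infty}\frac{\ln^+b_\ve(s)}s .
$$
It was introduced for Hamiltonian diffeomorphisms in \cite{CGG1} and for Reeb
flows in \cite{FLS,CGG2}. It does not exceed the topological entropy
\cite{FLS}, and it is not less than the entropy of any hyperbolic set
\cite{CGG2}.

Integrability with good integrals makes these invariants small. Analytically
integrable geodesic flows have zero topological entropy \cite{CJ,LLZ}, and for
several classes of toric-integrable systems the barcode grows polynomially
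\cite{BG}. Smooth integrals allow more. Following Butler \cite{Bu}, Bolsinov
and Taimanov \cite{BT1,BT2} found $C^\infty$-integrable geodesic flows of
positive entropy on the suspensions of hyperbolic automorphisms of the torus.
In their examples the entropy is forced by the exponential growth of the
fundamental group.

\c{C}ineli, Ginzburg, G\"urel and Mazzucchelli
\cite[Problem 7.8(a)]{CGGM} ask for a completely integrable Reeb flow on the
standard contact sphere $S^{2n-1}$ with positive barcode entropy, or at least
positive topological entropy, for $2n-1\ge5$ or even $2n-1=3$. We solve the
stronger form of this problem for $2n-1\ge9$.

\begin{theorem}\label{th1}
Let $n\ge5$. For every sufficiently small $e>0$ there is a smooth strictly
convex domain $W_e\subset\CC^n$ such that the Reeb flow on $\partial W_e$ is
completely integrable and
$$
\hbar=\hht=e .
$$
The entropy of the Liouville measure is zero. The domains $W_e$ tend to the
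round ball in the $C^\infty$-topology as $e\to0$.
\end{theorem}

A contact form is called {\em Zoll\/} if its Reeb flow is a free circle
action. The round sphere is the simplest example, and Theorem~\ref{th1} is a
special case of the following.

\begin{theorem}\label{th2}
Let $\alpha_0$ be a Zoll form on the boundary $Y^{2n-1}$ of a Liouville
domain, $n\ge5$. There is a smooth function $f$ on $Y$ such that for all small
$e>0$ the Reeb flow of $\alpha_0/(1+ef)$ is completely integrable, has zero
Liouville entropy, and satisfies $\hbar=\hht=e$.
\end{theorem}

Applying this to the unit cotangent bundle of the round sphere we get:

\begin{cor}
For $d\ge5$ the round metric on $S^d$ is a $C^\infty$-limit of Finsler metrics
whose geodesic flows are completely integrable and have positive barcode
entropy.
\end{cor}

We place the Bolsinov--Taimanov flow near a Lagrangian submanifold of the orbit
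space of $\alpha_0$. On the sphere all its closed orbits become contractible,
so global topology no longer keeps them from cancelling in Floer homology. The
lower bound of \cite{CGG2} does not apply either, because our flows have no
hyperbolic sets (Remark~\ref{rk:hyp}). Instead we show that a Floer cylinder
needs a definite energy to leave the neighborhood of the Lagrangian, however
long its orbits are. Below this energy the Floer complex splits according to
the homotopy classes of loops in that neighborhood. Energy barriers of this
kind were used in the Hamiltonian setting by Usher \cite{U} and Hein \cite{H}.

\begin{rk}
We do not settle the problem for $S^3$, $S^5$ and $S^7$. The construction
starts with a Lagrangian embedding of the product of a suspension and a torus
into $\CC^{n-1}$. The circle factor cannot be omitted, since a closed oriented
prime Lagrangian submanifold of $\CC^3$ is the product of a circle and a
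surface \cite{F,I}.
\end{rk}

The forms in Theorem~\ref{th2} are not analytic. In \S\ref{S5} we show that on
a suitable closed symplectic manifold an analytic Hamiltonian can be
$C^\infty$-integrable and have positive entropy.

\section{Reeb flows and Hamiltonian systems}\label{S1}

\subsection{\sl Perturbations of a Zoll form.}\label{S1.1}

Normalize the period of $\alpha_0$ to be $1$ and let $R_0$ be its Reeb field.
The orbit space $B$ has dimension $2m$, where $m=n-1$. It carries a symplectic
form $\omega$ with $d\alpha_0=\pi^*\omega$, where $\pi:Y\to B$ is the
projection. The symplectization is $(0,\infty)\times Y$ with the forms
$\Theta=r\alpha_0$ and $\Omega=d\Theta$. We write $\pi$ for its projection to
$B$ too, and identify functions on $B$ with their pullbacks. Our sign
convention is $i_{X_F}\Omega=-dF$.

For $H\in C^\infty(B)$ with $H>-1$ put
$$
K=r(1+H),\qquad \alpha_H=\frac{\alpha_0}{1+H}=\Theta|_{\{K=1\}} .
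$$
The Reeb field of $\alpha_H$ is
\begin{equation}\label{reeb}
X_K=(1+H)R_0+X_H^{\rm hor},
\end{equation}
where $X_H^{\rm hor}$ is the lift of $X_H$ to $\op{Ker}\alpha_0$. For the
sphere $r$ is a constant multiple of $|z|^2$, and the domain
$\{K\le1\}\subset\CC^n$ is strictly convex when $H$ is $C^2$-small.

\begin{lem}\label{lift}
We have $\hht(\alpha_H)=\hht(X_H)$. If $H$ has $m$ commuting smooth integrals
which are independent a.e., then the Reeb flow of $\alpha_H$ is completely
integrable and its Liouville entropy is zero.
\end{lem}

\begin{proof}
By (\ref{reeb}) the Reeb flow is a circle extension of the flow of $X_H$. Such
an extension does not change the topological entropy \cite{Bo}.

For functions $f,g$ on $B$ we have $\{r,f\}_\Omega=0$ and
$\{f,g\}_\Omega=r^{-1}\{f,g\}_\omega$. So if $f_1,\dots,f_m$ are the given
integrals, then $K,Kf_1,\dots,Kf_m$ are homogeneous, commute and are
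independent a.e. By Sard's theorem almost every point lies on a regular common
level, which is a union of Liouville tori. The Lyapunov exponents vanish
there, and Ruelle's inequality gives the last claim.
\end{proof}

\subsection{\sl Patching of integrals.}

The following device is well known, see e.g.\ \cite{BJ}.

\begin{lem}\label{patch}
Let $U_1,U_2,\dots$ be disjoint open subsets of a closed symplectic manifold
$B^{2m}$ whose union has full measure. Suppose that for every $j$ there are
functions $f_{j1},\dots,f_{jm}\in C^\infty(B)$ which vanish outside $U_j$,
commute with each other and with $H$, and are independent a.e.\ in $U_j$. Then
$H$ has $m$ commuting smooth integrals, independent a.e.
\end{lem}

\begin{proof}
Choose $c_j>0$ so that the series $f_i=\sum_jc_jf_{ji}$ converge in
$C^\infty$. On $U_j$ we have $f_i=c_jf_{ji}$. This gives independence a.e. It
also shows that the brackets vanish on a dense set, and hence everywhere.
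\end{proof}

To produce such functions on a ball we use a {\em cut-off at\/} $a>0$. By this
we mean a smooth function $\chi$ on $[0,\infty)$ with $\chi'<0$ on $[0,a)$ and
$\chi=0$ on $[a,\infty)$.

\section{Barcode entropy of a contact form}\label{S2}

\subsection{\sl Symplectic homology.}

Let $\widehat W$ be the completion of a Liouville domain bounded by $Y$. It
contains the symplectization of $Y$, and $\alpha_H$ is the contact form on the
boundary of the domain $\{K\le1\}$. We use Floer homology over $\Z_2$, without
grading and in all free homotopy classes. Let $\op{Spec}$ be the set of periods
of closed Reeb orbits of $\alpha_H$. It is closed and has measure zero.

For $T\notin\op{Spec}$ let $V_T$ be the symplectic homology of $\{K\le1\}$ with
action less than $T$. The rank of the map $V_T\to V_{T'}$ is the number of bars
which contain $[T,T']$.

We compute $V_T$ with a single Hamiltonian $F=h(K)$. Here $h=0$ on $[0,1]$,
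$h''>0$ on $(1,2)$, and $h'=S\notin\op{Spec}$ on $[2,\infty)$. We extend $F$ by
zero to the rest of $\widehat W$. The action of a loop $x$ is
$\int x^*\Theta-\int F(x)\,dt$. The non-constant $1$-periodic orbits of $F$
correspond to closed Reeb orbits of period $T<S$. Such an orbit lies on the
level where $h'(K)=T$ and has action
$$
a_h(T)=KT-h(K),\qquad 1\le a_h'(T)\le2 .
$$
We need three known facts.

\medskip
{\bf(A)} (See \cite{CGG2}.) For $0<T<S$, $T\notin\op{Spec}$, there are
isomorphisms $V_T\cong HF^{<a_h(T)}(F)$ which commute with the maps increasing
$T$.

\medskip
{\bf(B)} (Po\'zniak \cite{P}.) Let $\mathcal P$ be a closed connected manifold
of fixed points of the time-one map $\phi$ of $F$. Assume that it is {\em
clean\/}, i.e.\ $\op{Ker}(d\phi-\op{Id})=T\mathcal P$ along $\mathcal P$. Then
for a sufficiently small non-degenerate perturbation of $F$ the orbits which
arise from $\mathcal P$, together with the Floer cylinders joining them, form a
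complex with homology $H_*(\mathcal P;\Z_2)$.

\medskip
{\bf(C)} (Fender--Lee--Seo \cite{FLS}.) $\hbar(\alpha_H)\le\hht(\alpha_H)$.

\subsection{\sl Action windows.}

For $0<T<T'<S$ outside $\op{Spec}$ denote by $HF[T,T']$ the Floer homology of
$F$ in the action window $(a_h(T),a_h(T'))$. By (A) there is an exact sequence
$$
V_T\to V_{T'}\to HF[T,T']\stackrel{\partial}\to V_T ,
$$
which is natural with respect to increasing $T$ and $T'$.

\begin{lem}\label{window}
Let $t_i=\tau+i\eta$ lie in $(0,S)\setminus\op{Spec}$ for $i=\pm1,\pm2,\pm3$.
Then for $\ve<\eta$ and $s>t_3$
$$
\op{rk}\bigl(HF[t_{-3},t_1]\to HF[t_{-1},t_3]\bigr)\le2\,b_\ve(s).
$$
\end{lem}

\begin{proof}
Write the map as $g_2\circ g_1$, passing through $HF[t_{-2},t_2]$. The map
$\partial\circ g_1$ factors through $V_{t_{-3}}\to V_{t_{-2}}$. So its kernel
$E$ has codimension at most $b_\ve(s)$. By exactness $g_1(E)$ lies in the image
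of $V_{t_2}$. Hence $g_2g_1(E)$ lies in the image of the composition
$V_{t_2}\to V_{t_3}\to HF[t_{-1},t_3]$, and its dimension is at most
$b_\ve(s)$.
\end{proof}

\section{Contact forms from suspensions}\label{S3}

\subsection{\it Construction of the form.}

Fix $A\in\op{SL}_2(\Z)$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$. In
eigen-coordinates $x=(x_1,x_2)$ the suspension $M_A$ is the quotient of
$\R^3(x,z)$ by a lattice of translations in $x$ and by the map
$(x_1,x_2,z)\mapsto(\lambda x_1,\lambda^{-1}x_2,z+1)$. We equip it with the
metric of \cite{BT1},
$$
\lambda^{-2z}dx_1^2+\lambda^{2z}dx_2^2+dz^2 .
$$
Let $L=M_A\times T^{m-3}$, with a flat metric $|dy|^2$ on the torus. Recall
that $m\ge4$. The next lemma is an instance of a construction of Audin, Lalonde
and Polterovich \cite{ALP}.

\begin{lem}
$L$ admits a Lagrangian embedding into an arbitrarily small ball in $\CC^m$.
\end{lem}

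\begin{proof}
The manifold $M_A$ is parallelizable. By the Gromov--Lees theorem it has a
Lagrangian immersion $\iota$ into $\CC^3$, and we may assume that its only
self-intersections are finitely many double points. Let $g:M_A\to\R$ separate
the two preimages of each of them. Then $(\iota,g)$ is an isotropic embedding
into $\CC^3\times\CC$. The homotopy $(\iota,tg)$ of isotropic immersions shows
that its symplectic normal bundle is trivial. By Weinstein's theorem a
neighborhood of the image is symplectomorphic to a neighborhood of
$M_A\times\{0\}$ in $T^*M_A\times\CC$. This neighborhood contains a Lagrangian
$M_A\times S^1$. Multiply by $m-4$ circles and rescale.
\end{proof}

Embed $L$ into a Darboux ball of $B$ and identify a neighborhood of $L$ with a
neighborhood of the zero section in $T^*L$. Let $\rho=\|p\|$, so that
$$
\rho^2=\lambda^{2z}p_1^2+\lambda^{-2z}p_2^2+p_z^2+|p_y|^2 .
$$
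Choose $0<\rho_1<\rho_2<\rho_3<\rho_4$ so that the closure of
$U=\{\rho<\rho_4\}$ lies in this neighborhood. Take a smooth function $G$ on
$[0,\infty)$ with the following properties:
\begin{itemize}
\item $G$ is constant on $[0,\rho_1]$ and vanishes on $[\rho_3,\infty)$;
\item $G''>0$ on $(\rho_1,\rho_2)$, $G''<0$ on $(\rho_2,\rho_3)$, and
$G'(\rho_2)=1$.
\end{itemize}
Thus $0\le G'\le1$, and $G<0$ on $[0,\rho_3)$. We define
$$
H=\kappa\,G(\rho)\ \text{ on }U,\qquad H=0\ \text{ on }B\setminus U .
$$
The number $\kappa>0$ is assumed so small that
\begin{equation}\label{small}
\kappa|G(0)|\le\tfrac15,\qquad D(\rho):=1+\kappa G-\kappa\rho G'>0 .
\end{equation}
We will show that $\alpha_H$ is integrable and that
$\hbar=\hht=\kappa\ln\lambda$. This gives Theorem~\ref{th2} with
$f=G(\rho)/\ln\lambda$, and hence Theorem~\ref{th1}.

\subsection{\it $C^\infty$-integrability.}

On $T^*M_A$ we have the Bolsinov--Taimanov integrals \cite{BT1}
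$$
Q_1=p_1p_2,\qquad
Q_2=e^{-Q_1^{-2}}\sin\Bigl(2\pi\frac{\ln|p_1|}{\ln\lambda}\Bigr).
$$
They are well defined, because the deck transformations multiply $p_1$ and
$p_2$ by mutually inverse powers of $\lambda$. The function $Q_2$ extends
smoothly by zero to $\{Q_1=0\}$, since locally $|p_1|\ge{\rm const}\cdot|Q_1|$.
The $m$ functions $\rho^2$, $Q_1$, $Q_2$, $p_{y_1},\dots,p_{y_{m-3}}$ commute
and are independent a.e. So for a cut-off $\chi$ at $\rho_4^2$ the functions
$$
\chi(\rho^2),\quad \chi(\rho^2)Q_1,\quad \chi(\rho^2)Q_2,\quad
\chi(\rho^2)p_{y_j}
$$
satisfy the assumptions of Lemma~\ref{patch} on $U$.

By Vitali's theorem $B\setminus\overline U$ is covered, up to measure zero, by
countably many disjoint Darboux balls. On such a ball
$\{|\zeta|^2<a\}\subset\CC^m$ take $\chi(|\zeta|^2)$ and
$\chi(|\zeta|^2)|\zeta_i|^2$ for $2\le i\le m$, where $\chi$ is a cut-off at
$a$. These functions commute with $H$, which vanishes there. By
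Lemmas~\ref{patch} and~\ref{lift} the Reeb flow of $\alpha_H$ is completely
integrable and has zero Liouville entropy.

\subsection{\it Calculation of topological entropy.}\label{S3.3}

The unit speed geodesic flow of $M_A$ has entropy $\ln\lambda$ \cite{BT2}. Let
us recall why. Consider an ergodic measure of this flow.

If $p_1p_2\ne0$ on it, then it lifts to a compact level of $(p_1,p_2)$ on the
infinite cyclic cover. There the flow is a torus extension of a planar flow in
$(z,p_z)$, so the entropy is zero. If exactly one of $p_1,p_2$ vanishes, then
$p_z$ is strictly monotone along orbits, which contradicts recurrence. Finally,
on $\{p_1=p_2=0\}$ the flow is the suspension of $A^{\pm1}$.

The flat factor of $L$ does not change this value. On a level of $\rho$ the
flow of $X_H$ is the geodesic flow of $L$ with speed $\kappa G'(\rho)$, and
outside $U$ it is trivial. By the variational principle and Lemma~\ref{lift},
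\begin{equation}\label{top}
\hht(\alpha_H)=\kappa\ln\lambda .
\end{equation}

\begin{rk}\label{rk:hyp}
The flow has no hyperbolic sets. Indeed, the field $R_0$ is invariant and
bounded, and it is not proportional to $X_K$ where $dH\ne0$. Where $dH=0$ the
second derivatives of $H$ vanish too, so the orbit is closed and its linearized
return map is the identity.
\end{rk}

\subsection{\it Closed orbits.}\label{S3.4}

Since $U$ lies in a ball, $\pi^{-1}(U)=U\times\R/\Z$. On this set
$\alpha_0=d\theta+p\,dq+\sigma$, where $q=(x,z,y)$ and $\sigma$ is a closed
$1$-form on $U$. On the universal cover let $\vartheta$ be a primitive of
$d\theta+\sigma$, and put $P=rp$ and $s=\|P\|=r\rho$. Then
$$
\Theta=r\,d\vartheta+P\,dq,\qquad K=r+\kappa\,r\,G(s/r).
$$
So $r$ and $\rho$ are constant along a Reeb orbit. The point $q$ moves along a
geodesic of $L$ with speed $\kappa G'(\rho)$, and $\dot\vartheta=D(\rho)$.

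Let $\beta$ be a free homotopy class of loops in $M_A$ which wind $N\ge1$ times
in the direction of $z$. A geodesic in this class has $p_1=p_2=0$, because
these momenta are constant on the cover and the deck transformation multiplies
them by $\lambda^{\mp N}$. The deck transformation preserves exactly one
vertical line $\{x={\rm const}\}$. Hence $\beta$ contains exactly one closed
geodesic, and its length is $N$. Such geodesics correspond to the orbits of $A$
on the fixed point set of $A^N$, which has $\lambda^N+\lambda^{-N}-2$ elements.
So the number $\nu_N$ of classes $\beta$ satisfies
\begin{equation}\label{count}
\nu_N\ge(\lambda^N-2)/N .
\end{equation}

For $k\in\Z$ denote by $(\beta,k)$ the class of loops in $\pi^{-1}(U)$ which
represent $\beta$ in $M_A$, are trivial in $T^{m-3}$, and wind $k$ times in
$\theta$. The group $H_1(M_A;\R)$ is generated by the $z$-circle. Therefore
along any such loop $\vartheta$ increases by
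$$
w=k+N\sigma_0 ,
$$
where the constant $\sigma_0$ does not depend on $\beta$.

\begin{lem}\label{orbits}
Fix $\rho'\in(\rho_1,\rho_2)$. For every large $N$ there are $k\in\Z$ and
$\tau>0$ with
$$
\tau\le\frac N{\kappa G'(\rho')},\qquad \op{dist}(\tau,\Z)\ge\tfrac14 ,
$$
such that for each of the $\nu_N$ classes $\beta$ the following holds. The
closed Reeb orbits in $\pi^{-1}(U)$ of class $(\beta,k)$ with period in
$[\tau-1,\tau+1]$ all have period $\tau$. They fill one torus, on which
$\rho_1<\rho<\rho_2$.
\end{lem}

\begin{proof}
An orbit of period $T$ and class $(\beta,k)$ lies over the closed geodesic of
$\beta$, has $p_y=0$, and satisfies
$$
T\kappa G'(\rho)=N,\qquad T\,D(\rho)=w .
$$
Conversely, every solution $(T,\rho)$ of these equations gives a torus of
orbits, with coordinates $z$, $y$, $\theta$. Put $\varphi=\kappa G'/D$. The
equations say that $\varphi(\rho)=N/w$ and $T=N/(\kappa G'(\rho))$. We compute
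$$
\varphi'=\kappa G''(1+\kappa G)/D^2 .
$$
So $\varphi$ increases from $0$ on $[\rho_1,\rho_2]$ and decreases back to $0$
on $[\rho_2,\rho_3]$.

Fix $\rho''\in(\rho',\rho_2)$ and consider only those $w$ for which
$\varphi(\rho')\le N/w\le\varphi(\rho'')$. They form an interval whose length
is proportional to $N$. For such $w$ there are exactly two solutions,
$\rho_-\in[\rho',\rho'']$ and $\rho_+\in(\rho_2,\rho_3)$. Denote their periods
by $T_-$ and $T_+$. Clearly $T_-\le N/(\kappa G'(\rho'))$.

The points $\rho_\pm$ are the critical points of the function
$$
\psi(\rho)=\frac{w+N\rho}{1+\kappa G},\qquad
\psi'=\frac{wD\,(N/w-\varphi)}{(1+\kappa G)^2},
$$
and $T_\pm=\psi(\rho_\pm)$. The difference $\varphi-N/w$ is positive on
$(\rho_-,\rho_+)$. On a fixed neighborhood of $\rho_2$ it exceeds a positive
constant independent of $N$ and $w$. Hence $T_--T_+\ge{\rm const}\cdot N$,
which is greater than $1$ for large $N$.

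Since $T_-$ is a critical value of $\psi$, we have
$dT_-/dw=1/(1+\kappa G(\rho_-))$. By (\ref{small}) this derivative lies between
$1+\kappa|G(\rho_2)|$ and $5/4$. Thus when $k$ increases by one, $T_-$ advances
modulo $1$ by a step between $\kappa|G(\rho_2)|$ and $1/4$. For large $N$ it
must therefore enter $[\frac14,\frac34]$ modulo $1$. Take this $k$ and put
$\tau=T_-$. Neither of them depends on $\beta$.
\end{proof}

Let $F=h(K)$ have slope $S>\tau+1$. The torus of Lemma~\ref{orbits} gives a
torus $\mathcal P_\beta$ of fixed points of the time-one map of $F$.

\begin{lem}\label{clean}
The torus $\mathcal P_\beta$ is clean.
\end{lem}

\begin{proof}
On the cover $F=\Phi(r,s)$ for a function $\Phi$ of two variables. Along the
orbit $P_1=P_2=0$, $P_y=0$ and $P_z=s>0$. The linearized time-one map preserves
$\delta r$ and $\delta P$. On the other components it acts by
$$
\delta x_i\mapsto\delta x_i+c_i\,\delta P_i,\qquad
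\delta y\mapsto\delta y+\frac{\Phi_s}s\,\delta P_y,
$$
$$
(\delta\vartheta,\delta z)\mapsto(\delta\vartheta,\delta z)
+\op{Hess}\Phi\cdot(\delta r,\delta P_z),
$$
with some constants $c_i$. A vector is fixed if this map agrees on it with the
differential of the deck transformation. The latter multiplies
$\delta x_1,\delta P_2$ by $\lambda^N$ and $\delta x_2,\delta P_1$ by
$\lambda^{-N}$, and it preserves the remaining components.

So a fixed vector has $\delta P_1=\delta P_2=0$, and then $\delta x=0$. It also
has $\delta P_y=0$, because $\Phi_s>0$. Finally,
$$
\op{Hess}\Phi=h''\,(dK)^2+h'\,\frac{\kappa G''}r\,(ds-\rho\,dr)^2 .
$$
Both coefficients are positive. The two covectors are independent, since only
the second one vanishes on the radial vector $(r,s)$. Hence
$\delta r=\delta P_z=0$. The remaining components
$\delta z,\delta y,\delta\vartheta$ span $T\mathcal P_\beta$.
\end{proof}

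\section{Calculation of barcode entropy}\label{S4}

\subsection{\it The energy barrier.}

Fix an almost complex structure $J_B$ on $B$ compatible with $\omega$. On the
symplectization the map $d\pi$ identifies $\op{Ker}\Theta\cap\op{Ker}dK$ with
$TB$. Define $J$ on this subbundle as the lift of $J_B$, and put
$J(r\partial_r)=X_K$. Then $J$ is compatible with $\Omega$ and
$dK\circ J=-\Theta$, so the maximum principle holds for $F$. We keep this $J$
on $\{r\ge\frac14\}$ and extend it to a compatible structure on $\widehat W$.
Note that $J$ does not depend on $h$.

Choose $\rho_*\in(\rho_3,\rho_4)$ and let
$$
\mathcal N=\{r>\tfrac12\}\cap\pi^{-1}\{\rho<\rho_*\}.
$$
This open set is homotopy equivalent to $\pi^{-1}(U)\subset Y$.

\begin{lem}\label{barrier}
There is $E_0>0$, independent of $h$, with the following property. Let
$[T,T']\subset(0,S)$ contain no integer, and suppose that the interval
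$I=[a_h(T),a_h(T')]$ is shorter than $E_0$. Let $u:\R\times S^1\to\widehat W$
be a solution of the Floer equation for $(F,J)$ with relatively compact image,
all of whose loops have action in $I$. Then the image of $u$ lies in
$\mathcal N$.
\end{lem}

\begin{proof}
Denote the coordinates on the cylinder by $(\mu,t)$. The energy
$\int|\partial_\mu u|^2$ is at most the length of $I$. As $\mu\to\pm\infty$ the
loops $u(\mu,\cdot)$ approach the set of $1$-periodic orbits with action in
$I$.

These orbits are non-constant, so on them $r\ge K>1$ (recall that $H\le0$).
Moreover they lie over $\{\rho<\rho_3\}$. Indeed, over the rest of $B$ the Reeb
field equals $R_0$, and all periods are integers. So it suffices to show that
$u$ does not meet $\partial\mathcal N$.

We use the monotonicity lemma \cite{S}: a non-constant holomorphic curve which
passes through the center of a small ball and is proper in it has area bounded
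below by a positive constant. The constant is uniform when the radius is fixed
and the center varies in a compact set.

\medskip
$1^\circ$) Suppose that $u$ passes through a point of $\{r=\frac12\}$. Take a
ball of fixed small radius around this point inside $\{\frac14<r<\frac34\}$.
There $F=0$, so $u$ is $J$-holomorphic on the preimage of the ball. This
preimage is relatively compact, because the ends of $u$ approach $\{r>1\}$. The
boundary of each of its components goes to the boundary of the ball, so $u$ is
non-constant on them. Hence the energy is at least some $E_1>0$ which depends
only on $J$.

\medskip
$2^\circ$) Otherwise $u$ lies in $\{r>\frac12\}$, and $v=\pi\circ u$ is defined
on the whole cylinder. Suppose that $v$ passes through a point of
$\{\rho=\rho_*\}$. Take a ball of fixed small radius around this point inside
the shell $\{\rho_3<\rho<\rho_4\}$. Over the shell $K=r$. Therefore $X_F$ is
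tangent to the fibers of $\pi$, and $d\pi\circ J=J_B\circ d\pi$. So $v$ is
$J_B$-holomorphic on the preimage of the ball, and there
$$
|\partial_\mu u|^2\ge r\,|\partial_\mu v|^2\ge\tfrac12|\partial_\mu v|^2 .
$$
The preimage is again relatively compact, because the ends of $v$ approach
$\{\rho\le\rho_3\}$. Hence the energy is at least some $E_2>0$ which depends
only on $J_B$ and the shell.

\medskip
It remains to put $E_0=\min(E_1,E_2)$.
\end{proof}

\subsection{\it Splitting of the Floer complex.}

Fix $\eta_0>0$ with $24\eta_0<\min(E_0,1)$. Take $\rho'$, a large $N$, and the
numbers $k,\tau$ of Lemma~\ref{orbits}. Since $\op{Spec}$ has measure zero, we
can choose $\eta\in(\eta_0,2\eta_0)$ so that $t_i=\tau+i\eta\notin\op{Spec}$
for $i=\pm1,\pm2,\pm3$. Let $F=h(K)$ have slope $S>\tau+1$.

The interval $[t_{-3},t_3]$ contains no integer, because $3\eta<\frac14$. The
interval $I=[a_h(t_{-3}),a_h(t_3)]$ has length at most $12\eta<E_0$. So
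Lemma~\ref{barrier} applies to it.

The homology in all subwindows of $I$ is computed from a small regular
perturbation $(\tilde F,\tilde J)$ of $(F,J)$, equal to $(F,J)$ outside a fixed
compact set. We claim that if the perturbation is small enough, then every
Floer cylinder joining two orbits with actions in $I$ lies in $\mathcal N$.

The orbits themselves are close to orbits of $F$ with action in $I$, so they
lie in $\mathcal N$. If the claim failed, there would be a sequence of
perturbations tending to $(F,J)$ and a sequence of cylinders meeting
$\partial\mathcal N$. Translate the cylinders so that this happens at $\mu=0$.
They stay in a compact set by the maximum principle, their energies are
bounded, and there is no bubbling because $\Omega$ is exact. So a subsequence
converges in $C^\infty_{\rm loc}$ to a solution for $(F,J)$ which has actions
in $I$ and meets $\partial\mathcal N$. This contradicts Lemma~\ref{barrier}.

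Consequently the Floer complex in each subwindow of $I$ is a direct sum over
the free homotopy classes of loops in $\mathcal N$. The natural maps between
windows respect this decomposition.

Consider the summand of class $(\beta,k)$. By Lemma~\ref{orbits} the only
orbits of $F$ in this class with action in $I$ are those of $\mathcal P_\beta$,
and their action is $a_h(\tau)$. For a small perturbation, therefore, the
generators of the summand are exactly the orbits arising from
$\mathcal P_\beta$, and their actions lie in $(a_h(t_{-1}),a_h(t_1))$. So the
summand is the same complex for the windows $[t_{-3},t_1]$ and $[t_{-1},t_3]$,
and the natural map is the identity on it. By Lemma~\ref{clean} and fact (B)
its homology is $H_*(\mathcal P_\beta;\Z_2)\ne0$. Summing over $\beta$ we get
\begin{equation}\label{rank}
\op{rk}\bigl(HF[t_{-3},t_1]\to HF[t_{-1},t_3]\bigr)\ge\nu_N .
\end{equation}

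\subsection{\it End of the proof of Theorem~\ref{th2}.}

Put $s_N=N/(\kappa G'(\rho'))+1$, so that $s_N>t_3$. Combining (\ref{rank})
with Lemma~\ref{window} and (\ref{count}), we obtain for all large $N$
$$
b_{\eta_0}(s_N)\ge\frac{\lambda^N-2}{2N}.
$$
The number $\eta_0$ does not depend on $N$. Hence
$\hbar(\alpha_H)\ge\kappa G'(\rho')\ln\lambda$. Letting $\rho'\to\rho_2$ gives
$\hbar(\alpha_H)\ge\kappa\ln\lambda$. The opposite inequality follows from fact
(C) and (\ref{top}). This proves Theorems~\ref{th2} and~\ref{th1}.
\hfill$\square$

\section{Concluding remark: analytic Hamiltonians}\label{S5}

The Hamiltonian of \cite{BT1} is analytic, but its phase space is not compact.
We made the phase space closed by means of a cut-off, which destroys
analyticity. For a suitable closed manifold the cut-off can be avoided by
letting the momenta run over a torus.

\begin{theorem}
There is a real-analytic Hamiltonian on a closed analytic symplectic
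$6$-manifold which has three commuting $C^\infty$-integrals, independent a.e.,
and whose flow has positive topological entropy.
\end{theorem}

\begin{proof}
Let $\tilde X=\R\times S^1\times T^2\times T^2$, with coordinates $(z,u,x,p)$,
all periods equal to $1$, and the form $du\wedge dz+dp\wedge dx$. Let $X$ be
its quotient by the symplectomorphism
$$
(z,u,x,p)\mapsto(z+1,\,u,\,Ax,\,(A^t)^{-1}p).
$$
Choose an analytic function $V(z,p)$ on the suspension of $(A^t)^{-1}$ such
that
$$
|V(z,0)|<1\ \text{ for all }z,\qquad \max V-\min V>2 .
$$
It exists because analytic functions are dense among continuous ones. Put
$H=\cos2\pi u+V(z,p)$. On $\tilde X$ the point $p$ is constant along orbits.

The set $\{p=0,\ H=0,\ 0<u<\frac12\}$ is a compact invariant submanifold of $X$
on which $\dot z\ne0$. The return map to the torus $z=0$ is affine with linear
part $A^{\pm1}$. So the entropy is positive.

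For almost every $p$ both halves of the line $z\mapsto(z,p)$ are dense in the
suspension. Fix such a $p$ and any $E\in\R$. The interval $[E-1,E+1]$ cannot
contain both $\min V$ and $\max V$. So $V(z,p)$ lies outside it for arbitrarily
large positive and negative $z$. It follows that all components of all levels
of $H(\cdot,\cdot,p)$ on the cylinder $\R\times S^1$ are compact. This function
is analytic and non-constant, so its critical levels have measure zero.

Thus the compact regular components of the levels of $(H,p)$ fill an open
subset of full measure in $\tilde X$. They are Lagrangian tori. Each of them is
disjoint from its deck translates, since a translate is again a component and a
shift in $z$ cannot preserve a compact set. Hence an open subset of full
measure in $X$ is fibered by Lagrangian tori over a $3$-manifold, and $H$ is
constant on the fibers.

Cover this $3$-manifold, up to measure zero, by disjoint coordinate balls
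$\{|\xi|^2<a\}$. Over each of them take the functions $\chi(|\xi|^2)$,
$\chi(|\xi|^2)\xi_2$ and $\chi(|\xi|^2)\xi_3$, where $\chi$ is a cut-off at
$a$. Now Lemma~\ref{patch} gives the integrals.
\end{proof}

We do not know whether the hypersurfaces in Theorem~\ref{th1} can be chosen
analytic.

\end{document}
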